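\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\na}{\nabla}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\bth}{\bar\theta}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bx}{{\bf Q.E.D.}}

\title[A universal gap for $\om$-compatible Einstein metrics]
{A universal gap for $\om$-compatible Einstein metrics in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,\om)$ be a compact symplectic 4-manifold with $b^+=1$, or with $c_1$ proportional to $[\om]$, or of K\"ahler type. It is shown that an $\om$-compatible Einstein metric is K\"ahler as soon as $\int|\na\om|^2$ is less than a universal multiple of $\int|s|$. No bound on the curvature, diameter or injectivity radius is assumed. This case of the Goldberg conjecture follows from an estimate valid on every compact almost K\"ahler Einstein 4-manifold, which bounds the Nijenhuis tensor by the $J$-anti-invariant part of the $*$-Ricci form.

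\vspace{0.1cm}\noindent 2020 {\it Mathematics Subject Classification}: 53C25, 53C15
\end{abstract}

\maketitle

\section{Introduction}

We study the four-dimensional case of the following problem.

\vspace{0.1cm}
\noindent{\bf Conjecture (Goldberg \cite{Go}):} A compact almost K\"ahler Einstein manifold is K\"ahler.
\vspace{0.1cm}

Here an {\it almost K\"ahler structure} $(g,J,\om)$ consists of a metric $g$ and an orthogonal almost complex structure $J$ for which $\om=g(J\cdot,\cdot)$ is closed. The metric is then called $\om$-{\it compatible}, and the structure is K\"ahler when $\na\om=0$.

Sekigawa \cite{Se} proved the conjecture for scalar curvature $s\geq0$. For $s<0$ it is open even in dimension four. There it is known under exact conditions on the curvature. In particular, it holds if the $*$-Ricci form $\rho_*=R(\om)$ is $J$-invariant, that is, if its anti-invariant part $\rho_*''$ vanishes \cite{Arm2,OSY,AA}. Armstrong \cite{Arm1} showed that $\na\om$ must vanish somewhere, and LeBrun \cite{LB2} that $M$ is minimal if the $*$-scalar curvature $s^*=s+|\na\om|^2$ is negative. See \cite{AD} for a survey and \cite{Ki,ADL} for later results.

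A scale-invariant measure of how far a compatible Einstein metric with $s<0$ is from being K\"ahler is
\begin{equation}\label{delta}
\delta(g)=\frac{\int_M|\na\om|^2}{2\int_M|s|}
=1-\frac{4\pi\,c_1\cdot[\om]}{s\,\vol(M)} ,
\end{equation}
the second equality being Blair's formula \cite{Bl}. The conjecture says that $\delta=0$. Dr\u{a}ghici \cite{Dr} proved that $\delta\leq1/3$, and that the ratio of $c_1^2\,[\om]^2$ to $(c_1\cdot[\om])^2$ lies between $2/3$ and $9/4$. He reports LeBrun's improvement of $2/3$ to $3/4$, and expresses the hope that both constants can be brought close to $1$.

The value $1$ is critical, because the inequality
\begin{equation}\label{apte}
c_1^2\,[\om]^2\leq(c_1\cdot[\om])^2
\end{equation}
holds whenever $\om$ admits a compatible K\"ahler metric, whenever $b^+(M)=1$, and whenever $c_1\in\mathbb R[\om]$. A lower bound below $1$ therefore says nothing about, for instance, a second Einstein metric compatible with a K\"ahler--Einstein form. Our main result gives a lower bound which exceeds $1$ on a universal interval of values of $\delta$.

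\begin{theo}\label{main}
There is a universal constant $\delta_0>0$ with the following property. Let $(M,\om)$ be a compact connected symplectic 4-manifold, let $g$ be an $\om$-compatible Einstein metric with $s<0$, and put $\delta=\delta(g)$.
\begin{itemize}
\item[{\bf A.}] If $(M,\om)$ satisfies \eqref{apte} and $\delta<\delta_0$, then $(g,J,\om)$ is K\"ahler--Einstein.
\item[{\bf B.}] In all cases,
$$c_1^2\,[\om]^2\geq\Big(1+\frac{\delta^{3/2}\,(\sqrt{\delta_0}-\sqrt{\delta}\,)}{(1-\delta)^2}\Big)(c_1\cdot[\om])^2 .$$
\end{itemize}
\end{theo}

The constant does not depend on $M$ or $\om$, and $g$ is not assumed to be close to a K\"ahler metric. Both parts follow from an estimate which involves no smallness or topological assumption.

\begin{theo}\label{L3}
There is a universal constant $C$ such that every compact almost K\"ahler Einstein 4-manifold with $s<0$ satisfies
$$|s|^{1/2}\int_M|\na\om|^3\leq C\int_M|\rho_*''|^2 .$$
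\end{theo}

Sekigawa's integral formula bounds $\rho_*''$ in terms of $\na\om$. Theorem \ref{L3} goes in the opposite direction, and contains the known case $\rho_*''=0$. What matters for Theorem \ref{main} is that the exponent $3$ is smaller than $4$.

We do not prove the full conjecture, even under \eqref{apte}: the range $\delta_0\leq\delta\leq1/3$ remains open. The constant $\delta_0$ is effective, but we have not computed it.

The proof uses only integration by parts. It was suggested by the Baum--Bott residue formula \cite{BB}, as explained at the end of Section 2. Section 3 contains the proofs and Section 4 some examples.

\section{Preliminaries}

From now on $(M^4,g,J,\om)$ is compact and almost K\"ahler, with ${\rm Ric}=-g$. Integrals are taken with respect to $dv=\om^2/2$, and repeated indices are summed over $1,2$. Let $\theta^1,\theta^2$ be a local unitary coframe, so that $\om=i\,\theta^j\wedge\bth^j$. Put $\theta^{12}=\theta^1\wedge\theta^2$ and $K=\Lambda^{2,0}M$.

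We work with the Hermitian connection $\tn=\na-\frac12J(\na J)$. As $d\om=0$, its torsion has type $(0,2)$ \cite{Ga}, and we write
\begin{equation}\label{str}
d\theta^i=-\Gamma^i_j\wedge\theta^j-\tfrac12\bar\al_i\,\bth^{12}.
\end{equation}
The section $\al=\al_i\,\theta^i\otimes\theta^{12}$ of $\Lambda^{1,0}\otimes K$ represents the Nijenhuis tensor. Indices after a comma denote $\tn$-derivatives, taken from left to right. For a $(1,0)$-form $V$, Stokes' theorem applied to $V\wedge\om$ gives $\int V_{j,\bar j}=0$.

The connections $\na$ and $\tn$ agree on $\Lambda^-M$. Since $g$ is Einstein, the trace-free part of the curvature $\Theta$ of $\tn$ is therefore given by $W^-+s/12$, exactly as on a K\"ahler--Einstein surface. Thus
\begin{equation}\label{curv}
\Theta^i_j=\big[-\tfrac13(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl})+W^i_{jk\bar l}\big]\theta^k\wedge\bth^l
+\tfrac12\delta_{ij}\big[\gamma_{k\bar l}\,\theta^k\wedge\bth^l+\la\,\theta^{12}-\bar\la\,\bth^{12}\big].
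\end{equation}
Here $W$ is trace-free and symmetric in $j,k$, and the trace of \eqref{curv} defines the Hermitian form $\gamma$ and the section $\la$ of $K$. The closed form $\widetilde\rho=i\tr\Theta$ represents $2\pi c_1$. We put
$$\tau=\widetilde\rho+\om=i\big(\gamma_{k\bar l}\,\theta^k\wedge\bth^l+\la\,\theta^{12}-\bar\la\,\bth^{12}\big).$$
Further, let
$$f=|\al|,\quad b=1-\tfrac34f^2,\quad A=(\al_{i,j}),\quad \psi=\al_{1,2}-\al_{2,1},\quad z=\al_{i,j}\ov{\al_{j,i}}=|A|^2-|\psi|^2,$$
$$\xi_j=\al_{k,j}\bar\al_k,\qquad \eta_j=\al_{j,k}\bar\al_k,\qquad w_j=\al_1\al_{2,j}-\al_2\al_{1,j}.$$
Then $\psi$ is a section of $K^2$, $\xi$ and $\eta$ are $(1,0)$-forms, and $w$ is a $K^3$-valued $(1,0)$-form.

The next identities are essentially known. See \cite{Arm1,LB2} for \eqref{gamma}. Identity \eqref{Q} is a form of the pointwise version of Sekigawa's formula (cf. \cite[\S4]{AD}). We derive them because the coefficients matter.

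\begin{prop}\label{ids}
The following relations hold:
\begin{gather}
\gamma_{k\bar l}=\tfrac12(f^2\delta_{kl}-\al_k\bar\al_l),\label{gamma}\\
\al_{i,\bar j}=\la\,\delta_{ij},\qquad \al_{i,12}-\al_{i,21}=\la\al_i,\label{dal}\\
\al_{i,j\bar j}=\la_{,i}-(2+b)\al_i,\qquad \al_{j,i\bar j}=2\la_{,i}-2\al_i,\label{traces}\\
\psi_{,\bar1}=\la_{,2}+b\al_2,\qquad \psi_{,\bar2}=-\la_{,1}-b\al_1,\label{dpsi}\\
2\la_{,\bar1}=\eta_2+3\bar\la\al_2,\qquad 2\la_{,\bar2}=-\eta_1-3\bar\la\al_1,\label{dla}\\
z=2f^2-8|\la|^2-6\re(\bar\al_j\la_{,j}).\label{Q}
\end{gather}
\end{prop}

\noindent{\it Proof:} Differentiating \eqref{str} gives
$$\Theta^i_j\wedge\theta^j=-\tfrac12\ov{\al_{i,\bar k}}\,\theta^k\wedge\bth^{12}
+\tfrac14\bar\al_i\,\theta^{12}\wedge(\al_1\bth^2-\al_2\bth^1).$$
By \eqref{curv}, the $(2,1)$-part of this is \eqref{gamma}, and the $(1,2)$-part is the first relation in \eqref{dal}. For a section $\phi$ of $K^m$, the Ricci identities read
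\begin{equation}\label{ricci}
\begin{gathered}
\phi_{,\bar kj}-\phi_{,j\bar k}=m(\delta_{jk}-\gamma_{j\bar k})\phi,\\
\phi_{,12}-\phi_{,21}=-\tfrac12\al_k\phi_{,\bar k}+m\la\phi,\qquad
\phi_{,\bar1\bar2}-\phi_{,\bar2\bar1}=-\tfrac12\bar\al_k\phi_{,k}-m\bar\la\phi .
\end{gathered}
\end{equation}
The $(2,0)$-part of $\Theta$ is scalar, so the middle identity also applies to $\al$, with $m=3/2$. This completes \eqref{dal}. The mixed Ricci identity for $\al$ is
$$\al_{i,j\bar k}=\delta_{ik}\la_{,j}-\tfrac43\delta_{jk}\al_i-\tfrac13\delta_{ik}\al_j
+\tfrac32\gamma_{j\bar k}\al_i+W^l_{ij\bar k}\al_l .$$
Its two traces are \eqref{traces}, and its skew part in $i,j$ is \eqref{dpsi}.

The $(2,1)$-part of $d\tau=0$ is
$$\la_{,\bar l}=\gamma_{1\bar l,2}-\gamma_{2\bar l,1}-\tfrac12\bar\la(\al_1\delta_{l2}-\al_2\delta_{l1}),$$
which by \eqref{gamma} is \eqref{dla}. Finally, \eqref{dla} and the last identity in \eqref{ricci} give
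$$(\eta_j+3\bar\la\al_j)_{,\bar j}=-\bar\al_j\la_{,j}-2|\la|^2 .$$
By \eqref{dal} and \eqref{traces}, the left side is $z+2\bar\al_j\la_{,j}-2f^2+6|\la|^2+3\al_j\ov{\la_{,j}}$. This proves \eqref{Q}. \bx

\vspace{0.2cm}
Recall that $\widetilde\rho-\rho_*$ is $J$-invariant and that $(\widetilde\rho,\om)=(s+s^*)/4$ (see \cite[\S2]{Dr}). As $\tr\gamma=f^2/2$ and $\det\gamma=0$, we get
\begin{equation}\label{dict}
|\na\om|^2=2f^2,\quad |\rho_*''|^2=2|\la|^2,\quad
\tau\wedge\om=\tfrac12f^2\,dv,\quad \tau\wedge\tau=2|\la|^2\,dv .
\end{equation}

We shall need a bound on $f$, and we shall integrate by parts against the singular weight $1/f$. A sharper pointwise bound than the one below is stated by Oguro and Sekigawa (see the introduction of \cite{LB2}), but any universal bound serves our purpose. Let $Z$ be the zero set of $\al$.

\begin{lem}\label{weight}
{\rm (i)} We have $f^2\leq28/9$. Hence $f<2$ and $-4/3\leq b\leq1$.

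{\rm (ii)} $A$ and $\la$ vanish almost everywhere on $Z$, and $(|A|^2+|\la|^2)/f$ is integrable on $M\setminus Z$.

{\rm (iii)} Let $V$ be a smooth $(1,0)$-form such that, for some constant $c$,
$$|V|\leq c\,f\,(f+|A|+|\la|),\qquad |V_{j,\bar j}|\leq c\,(f+|A|^2+|\la|^2).$$
Then $\int_{M\setminus Z}(V_j/f)_{,\bar j}=0$.
\end{lem}

\noindent{\it Proof:} By \eqref{dal} and \eqref{traces},
\begin{equation}\label{df}
(f^2)_{,j}=\xi_j+\bar\la\al_j,\qquad
(f^2)_{,j\bar j}=|A|^2+2|\la|^2+2\re(\bar\al_j\la_{,j})-(2+b)f^2 .
\end{equation}
Using \eqref{Q} and $z\leq|A|^2$, we obtain
$$(f^2)_{,j\bar j}\geq\tfrac23(|A|^2-|\la|^2)+\big(\tfrac34f^2-\tfrac73\big)f^2 .$$
At a positive maximum of $f$ we have $\xi=-\bar\la\al$, so $|\la|\leq|A|$ there. This proves (i).

Put $f_\epsilon=(f^2+\epsilon)^{1/2}$. Since $|\xi+\bar\la\al|^2\leq f^2(\frac32|A|^2+3|\la|^2)$, formula \eqref{df} gives
\begin{equation}\label{kato}
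\big((f^2)_{,j}/f_\epsilon\big)_{,\bar j}\geq\frac{|A|^2+2|\la|^2}{4f_\epsilon}-2|\tn\la|-3f .
\end{equation}
Integrating and letting $\epsilon\to0$ proves (ii), by monotone convergence. In (iii), the functions $(V_j/f_\epsilon)_{,\bar j}$ have integral zero and vanish almost everywhere on $Z$. Off $Z$ they are bounded by a fixed multiple of $1+(|A|^2+|\la|^2)/f$. Dominated convergence concludes the proof. \bx

\vspace{0.2cm}
At a point of $M\setminus Z$ we evaluate tensors in a frame with $\al_1=f$, $\al_2=0$. In such a frame we write
$$A=\begin{pmatrix}p&q\\ r&t\end{pmatrix},\qquad D=pt-qr,\qquad H=r\bar p+t\bar q .$$
The moduli of these quantities do not depend on the choice of frame. We have
$$\psi=q-r,\quad z=|p|^2+|t|^2+2\re q\bar r,\quad \xi=f(p,q),\quad \eta=f(p,r),\quad w=f(r,t),$$
and $(f^2)_{,1}=f(p+\bar\la)$, $(f^2)_{,2}=fq$.

\begin{lem}\label{alg}
Let $G=\re(\psi^2\bar D)+\frac12|\psi|^2z$. Then
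\begin{gather}
G=\tfrac12|p\bar\psi+\psi\bar t|^2+2(\im q\bar r)^2,\label{G}\\
|D|^2\leq\tfrac12G+\tfrac14z^2,\label{DG}\\
|D|^2+|H|^2\leq|\psi|^2(|r|^2+|t|^2)+\tfrac14z^2 .\label{DH}
\end{gather}
\end{lem}

\noindent{\it Proof:} The terms of $G$ containing $p$ or $t$ add up to the first square in \eqref{G}. The others give $|\psi|^2\re q\bar r-\re(\psi^2\bar q\bar r)=2|qr|^2-2(\re q\bar r)^2$.

The matrix $B=A\bar A$ has determinant $|D|^2$ and trace $z$. Moreover $\im B_{11}=\im q\bar r$ and $B_{12}-\bar B_{21}=p\bar\psi+\psi\bar t$. Hence
$$|D|^2=\re(B_{11}B_{22})-\re(B_{12}B_{21})\leq\tfrac14z^2+(\im q\bar r)^2+\tfrac14|p\bar\psi+\psi\bar t|^2,$$
which is \eqref{DG}. With $y=|r|^2+|t|^2$, Lagrange's identity gives $|D|^2+|H|^2=(|p|^2+|q|^2)y=(|\psi|^2+z-y)y$, and \eqref{DH} follows. \bx

\vspace{0.2cm}
{\it Remark:} The following model motivates the next section, but is not used in it. Suppose that $\al$ were a holomorphic section of $\Lambda^{1,0}\otimes K$ on a K\"ahler--Einstein surface, with non-degenerate zeros, satisfying \eqref{Q} with $\la=0$. It would define a foliation with normal bundle $K$ and $c_2+2c_1^2$ singular points. By \cite{BB}, the residues $\psi^2/D$ at these points add up to $c_1^2$. But $z=0$ there, so by \eqref{DG} each residue has real part at least $2$. This is impossible. Below we replace the two counts by integral formulae, which survive the non-integrability of $J$ and need no assumption on the zeros.

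\section{Proofs of Theorems 1 and 2}

In this section $C$ denotes universal constants, and integrals are taken over $M\setminus Z$. By Lemma \ref{weight}(ii) this loses nothing: $\al$, $A$, $\la$, and hence also their derivatives, vanish almost everywhere on $Z$. Put
$$\Psi_j=\psi_{,j}+\frac{\psi\,\xi_j}{2f^2},\qquad I=\int f^3,\qquad E^2=\int\big(|\la|^2+|\tn\la|^2\big),$$
$$N^2=I+E^2+\int\Big[|A|^4+f|A|^2+f|\Psi|^2+\frac{|\psi|^2}{f}\big(|p|^2+|r|^2+|t|^2\big)\Big].$$
These quantities are finite by Lemma \ref{weight}(ii). Theorem \ref{L3} will follow from the next two propositions.

\begin{prop}\label{NE}
We have $N\leq CE$.
\end{prop}

\noindent{\it Proof:} {\it Step 1: error terms.} Apply Lemma \ref{weight}(iii) to $V_j=|\la|^2(f^2)_{,j}$ and use \eqref{kato} with $\epsilon=0$. This gives
$$\int\frac{|\la|^2(|A|^2+|\la|^2)}{f}\leq C\int\big[\,|\tn\la|\,|\la|\,(|A|+|\la|)+|\la|^2\big].$$
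By Schwarz's inequality and $f<2$, the left side is at most $CE^2$. So the functions
\begin{equation}\label{small}
|\la|,\qquad |\tn\la|,\qquad f^{-1/2}|\la|(|A|+|\la|),\qquad f|r|
\end{equation}
have $L^2$-norm at most $CE$. For the last one, note that $fr=2\la_{,\bar1}$ by \eqref{dla}. These functions, and also
\begin{equation}\label{big}
f^{3/2},\quad |A|^2,\quad f^{1/2}|A|,\quad f^{1/2}|\Psi|,\quad f^{-1/2}|\psi|(|p|+|r|+|t|),
\end{equation}
have $L^2$-norm at most $CN$.

We write $X\approx Y$ if $|X-Y|\leq CEN$, and $X\preceq Y$ if $X\leq Y+CEN$. In such relations we may discard the product of a function in \eqref{small} with a function in \eqref{small} or \eqref{big}, multiplied by any non-negative power of $f$. For example, \eqref{Q} gives
\begin{equation}\label{z}
\int fz\approx2I,\qquad \int\frac{z^2}{f}\approx4I,\qquad \int\frac{|\psi|^2z}{f}\approx2\int f|\psi|^2 .
\end{equation}

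{\it Step 2: quadratic identities.} By \eqref{traces} and \eqref{df},
\begin{align*}
(f\eta_j)_{,\bar j}&=f\big[z-2f^2+2f\la_{,1}+\tfrac12(|p|^2+r\bar q+p\la)\big],\\
(f\xi_j)_{,\bar j}&=f\big[|\psi|^2+z-(2+b)f^2+f\la_{,1}+\tfrac12(|p|^2+|q|^2+p\la)\big].
\end{align*}
Both integrate to zero, by Lemma \ref{weight}(iii) for $f^2\eta$ and $f^2\xi$. The first gives $\int f(|p|^2+\re q\bar r)\approx0$. With $P=\int f(|p|^2+|r|^2)$, this and \eqref{z} imply
\begin{equation}\label{quad1}
\int f\re(\psi\bar r)\approx-P,\qquad \int f(|r|^2+|t|^2)\approx2I+P .
\end{equation}
Since $b\leq1$, the second gives
\begin{equation}\label{quad2}
\int f|\psi|^2\preceq I .
\end{equation}

{\it Step 3: the Baum--Bott identity.} By \eqref{dal} and \eqref{traces},
\begin{equation}\label{dw}
w_{2,1}-w_{1,2}=2D,\qquad w_{j,\bar j}=f\la_{,2}-\la\psi .
\end{equation}
The pair $(\bar w_2,-\bar w_1)$ is a section of $\Lambda^{1,0}\otimes K^{-4}$, so $V=\psi^2(\bar w_2,-\bar w_1)$ is a global $(1,0)$-form. It satisfies the hypotheses of Lemma \ref{weight}(iii). By \eqref{dw} and \eqref{dpsi},
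$$(V_j/f)_{,\bar j}=\frac{3\psi^2\bar D}{2f}+2bf\psi\bar r+2\psi(\la_{,1}\bar r+\la_{,2}\bar t)-\frac{\psi^2\la\bar t}{2f}.$$
The last two terms may be discarded, and so may $(b-1)f\psi\bar r$. By \eqref{quad1}, we get $\int\re(\psi^2\bar D)/f\approx\frac43P$. Now \eqref{z} and \eqref{quad2}, followed by \eqref{DG}, yield
\begin{equation}\label{BB}
\int\frac{G}{f}\preceq\frac43P+I,\qquad \int\frac{|D|^2}{f}\preceq\frac23P+\frac32I .
\end{equation}

{\it Step 4: a Bochner formula for $\psi$.} Apply Lemma \ref{weight}(iii) to
$$V_j=f^2\big(\bar\psi\,\psi_{,j}-\psi\,\ov{\psi_{,\bar j}}\big)+\tfrac12|\psi|^2\xi_j .$$
By \eqref{ricci} we have $\psi_{,\bar jj}-\psi_{,j\bar j}=(4-f^2)\psi$, and by \eqref{traces} we have $\xi_{j,\bar j}=|A|^2+f\la_{,1}-(2+b)f^2$. Together with \eqref{dpsi}, these give
\begin{align*}
\re\,(V_j/f)_{,\bar j}={}&f|\Psi|^2+\frac{|\psi|^2}{2f}(|r|^2+|t|^2)
-\Big(\frac{11}2-\frac{11}8f^2\Big)f|\psi|^2\\
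&-f|\la_{,1}+bf|^2-f|\la_{,2}|^2\\
&+\frac12\re\Big[\la\bar\psi\Psi_1-\la\psi\,\ov{\la_{,2}}+|\psi|^2\la_{,1}-\frac{|\psi|^2\la p}{f}\Big].
\end{align*}
The terms containing $\la$ or its derivatives may be discarded. Since $b^2\leq16/9$, we deduce from \eqref{quad2} that
\begin{equation}\label{boch}
2\int f|\Psi|^2+\int\frac{|\psi|^2}{f}(|r|^2+|t|^2)\preceq\Big(\frac{32}9+11\Big)I\leq15I .
\end{equation}
By \eqref{DH} and \eqref{z}, it follows that
\begin{equation}\label{H}
\int\frac{|D|^2+|H|^2}{f}\preceq16I .
\end{equation}
In particular, $f^{-1/2}|D|$ and $f^{-1/2}|H|$ may be added to the list \eqref{big}.

{\it Step 5: a bound for $N$.} The smooth form $U=|\psi|^2(\xi-\eta)=|\psi|^2\psi\,(-\bar\al_2,\bar\al_1)$ satisfies
\begin{align*}
U_{j,\bar j}&=|\psi|^4+f\big(\psi^2\,\ov{\psi_{,2}}+2|\psi|^2\psi_{,\bar2}\big)\\
&=\tfrac12|\psi|^4-\tfrac12|\psi|^2\psi\bar r+f\psi^2\bar\Psi_2-2f|\psi|^2(\la_{,1}+bf).
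\end{align*}
Integrating, and using Schwarz's inequality, $f<2$ and \eqref{boch}, we find
$$\int|\psi|^4\leq C\int\big(|\psi r|^2+f^2|\Psi|^2+f^2|\tn\la|^2+f^4\big)\leq C(I+EN).$$
By \eqref{Q}, $|A|^2\leq|\psi|^2+2f^2+6f|\tn\la|$. So $\int|A|^4$ is also at most $C(I+EN)$, and by \eqref{quad2} the same holds for $\int f|A|^2$ and for $P$. By \eqref{G}, $|\psi p|^2\leq4G+2|\psi t|^2$. Thus \eqref{BB} and \eqref{boch} bound the remaining terms of $N^2$, and
\begin{equation}\label{NI}
N^2\leq C(I+EN).
\end{equation}

{\it Step 6: a lower bound for $D$.} Let $u$ be a smooth $K^3$-valued $(1,0)$-form. Its covariant exterior derivative is
$$\tilde du=(u_{2,1}-u_{1,2})\,\theta^{12}-u_{j,\bar k}\,\theta^j\wedge\bth^k-\tfrac12\bar\al_ju_j\,\bth^{12}.$$
The self-dual part of $\tilde du$ has squared norm $|u_{2,1}-u_{1,2}|^2+\frac12|u_{j,\bar j}|^2+\frac14|\bar\al_ju_j|^2$. Stokes' theorem for $u\wedge\ov{\tilde du}$, together with \eqref{gamma}, gives
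$$\int_M\big(|(\tilde du)^+|^2-|(\tilde du)^-|^2\big)=3\int_M\tr\Theta\wedge u\wedge\bar u
=\int_M\big(3|u|^2-\tfrac32|\bar\al_ju_j|^2\big).$$
Dropping the anti-self-dual part, we obtain
\begin{equation}\label{hodge}
3\int_M|u|^2\leq\int_M\big(|u_{2,1}-u_{1,2}|^2+\tfrac12|u_{j,\bar j}|^2+\tfrac74|\bar\al_ju_j|^2\big).
\end{equation}

Take $u=f_\epsilon^{-1/2}w$. The integrands vanish almost everywhere on $Z$. Off $Z$ they are bounded by a multiple of $1+(|A|^2+|\la|^2)/f$, uniformly in $\epsilon$. Hence \eqref{hodge} holds on $M\setminus Z$ for $u=f^{-1/2}w$. For this form, \eqref{dw} and \eqref{df} give
$$u_{2,1}-u_{1,2}=\frac{7D-\bar\la t}{4f^{1/2}},\qquad
u_{j,\bar j}=\frac{4f\la_{,2}-4\la\psi-\la r-H}{4f^{1/2}},\qquad \bar\al_ju_j=f^{3/2}r .$$
Discarding error terms, we get
$$3\int f(|r|^2+|t|^2)\preceq\frac{49}{16}\int\frac{|D|^2}{f}+\frac1{32}\int\frac{|H|^2}{f}.$$
By \eqref{quad1}, \eqref{BB} and \eqref{H}, this becomes
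$$6I+3P\preceq\frac{49}{16}\Big(\frac23P+\frac32I\Big)+\frac12I=\frac{163}{32}I+\frac{49}{24}P .$$
Since $163/32<6$ and $49/24<3$, we conclude that $I\leq CEN$. Then \eqref{NI} gives $N^2\leq CEN$. \bx

\vspace{0.2cm}
It remains to remove the derivative of $\la$ from the estimate.

\begin{prop}\label{El}
We have $E^2\leq CN\|\la\|_{L^2}$.
\end{prop}

\noindent{\it Proof:} Differentiating \eqref{dla} and using \eqref{dal}, we find
$$-2\la_{,\bar jj}=\bar\al_k\psi_{,k}+f^2\la+4\bar\la\psi+3\big(\al_1\ov{\la_{,\bar2}}-\al_2\ov{\la_{,\bar1}}\big).$$
The first term on the right is $f\Psi_1-\frac12\psi p$. By \eqref{small} and \eqref{big}, the $L^2$-norm of $\la_{,\bar jj}$ is therefore at most $CN$. The same holds for $\la_{,j\bar j}=\la_{,\bar jj}-(2-\frac12f^2)\la$. Integration by parts gives
$$E^2=\int\bar\la\,\big(\la-\la_{,j\bar j}-\la_{,\bar jj}\big)\leq CN\|\la\|_{L^2}.\quad\bx$$

\vspace{0.1cm}
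{\it Proof of Theorem 2.} The inequality is scale-invariant, so we may assume that ${\rm Ric}=-g$. Propositions \ref{NE} and \ref{El} give $N^2\leq CN\|\la\|_{L^2}$. As $I\leq N^2$, there is a universal $C_0$ such that
\begin{equation}\label{final}
\int_Mf^3\leq C_0\int_M|\la|^2 .
\end{equation}
By \eqref{dict}, this is the claim. \bx

\vspace{0.2cm}
{\it Proof of Theorem 1.} Again we may assume that ${\rm Ric}=-g$. By \eqref{delta} and \eqref{dict}, the mean value of $f^2$ is $4\delta$, and $[\tau]\cdot[\om]=\delta\,[\om]^2$. Put $\delta_0=64/C_0^2$. By \eqref{dict}, \eqref{final} and H\"older's inequality,
$$\frac{[\tau]^2}{[\om]^2}=\frac{1}{\vol(M)}\int_M|\la|^2\geq\frac{(4\delta)^{3/2}}{C_0}=\sqrt{\delta_0}\,\delta^{3/2}.$$
Since $2\pi c_1=[\tau]-[\om]$, we have $2\pi c_1\cdot[\om]=-(1-\delta)[\om]^2$. This is non-zero, because $\delta\leq1/3$ by \cite{Dr}. Moreover,
$$4\pi^2\big(c_1^2\,[\om]^2-(c_1\cdot[\om])^2\big)=[\tau]^2[\om]^2-([\tau]\cdot[\om])^2
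\geq\big(\sqrt{\delta_0}\,\delta^{3/2}-\delta^2\big)\big([\om]^2\big)^2 .$$
This proves part {\bf B}. For $0<\delta<\delta_0$ the right side is positive, which contradicts \eqref{apte}. Under the assumptions of part {\bf A} we therefore have $\delta=0$, that is, $\na\om=0$. \bx

\section{Examples}

We first list the symplectic manifolds to which part {\bf A} applies, and restate it in terms of the scalar curvature.

\begin{prop}\label{ex}
Let $(M,\om)$ be a compact connected symplectic 4-manifold satisfying one of the following conditions:

(i) $b^+(M)=1$;

(ii) $c_1\in\mathbb R[\om]$;

(iii) $\om$ admits a compatible K\"ahler metric.

\noindent Then every $\om$-compatible Einstein metric with $\na\om\not\equiv0$ satisfies
$$32\pi^2c_1^2\leq32\pi^2\frac{(c_1\cdot[\om])^2}{[\om]^2}\leq(1-\delta_0)^2\int_Ms^2 .$$
\end{prop}

\noindent{\it Proof:} In case (ii), \eqref{apte} is an equality. In the other two cases, $c_1$ and $[\om]$ lie in a space on which the intersection form is Lorentzian: $H^2(M,\mathbb R)$ in case (i), and $H^{1,1}_{\mathbb R}$ in case (iii). So \eqref{apte} is the reversed Schwarz inequality; in case (iii) it is Apte's inequality (see \cite[Proposition 1]{Dr}). By \cite{Se} we have $s<0$, and by Theorem \ref{main} we have $\delta\geq\delta_0$. Finally, \eqref{delta} shows that the middle term equals $(1-\delta)^2\int_Ms^2$. \bx

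\vspace{0.2cm}
{\it Remarks:} (a) Case (i) covers every symplectic form on a surface of general type with $p_g=0$, and every symplectic form on an exotic $\mathbb{CP}^2\#k\ov{\mathbb{CP}}{}^2$ that induces the standard orientation. No complex structure is required.

(b) On a minimal surface of general type, LeBrun \cite{LB1} showed that every metric satisfies $\int s^2\geq32\pi^2c_1^2$, with equality only for K\"ahler--Einstein metrics. For the compatible Einstein metrics of Proposition \ref{ex}, equality may thus be replaced by equality up to a universal factor.

(c) Inequality \eqref{apte} fails for the forms $\om_t=\om+t\re\beta$, $t\neq0$, considered in \cite{Dr}. Here $\om$ is a K\"ahler form on a complex surface with $c_1=-[\om]$, and $\beta\neq0$ is a holomorphic 2-form. The ratio in part {\bf B} is $1+\kappa t^2$, where $\kappa=[\re\beta]^2/[\om]^2$. So an $\om_t$-compatible Einstein metric has either $\delta\geq\delta_0/4$ or $\delta^3\leq4\kappa^2t^4/\delta_0$. For small $t$ a gap persists, but our argument does not exclude the second alternative.

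\end{document}
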